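# Tight NP-Hardness of Weighted $k$-Server with Resource Augmentation

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the offline weighted $k$-server problem with $\ell$ distinct server weights, where an algorithm may use $c$ times as many servers of each weight as the optimum. For $c=\ell$, rounding the natural LP gives an $\ell$-approximation. Gupta, Kumar and Panigrahi showed that this LP has an unbounded gap for every $c<\ell$, but their hardness result applies only to $c<2$. This left open whether the augmentation needed in polynomial time grows with $\ell$ at all.

We show that it grows linearly. On the line, for every $\ell\ge2$ and every $c<\ell$, the problem is NP-hard to approximate within $N^{1/(2\ell)}$, where $N$ is the number of requests. Thus $\ell$ is the exact threshold on the line and on general metrics. On uniform metrics we prove the same hardness for all $c\le \ell/400$, which is optimal up to the constant. Both reductions start from the Multi-Layered PCP and are analyzed through a covering game played on Long Codes.

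## 1 Introduction

An instance of the weighted $k$-server problem consists of a finite metric space, $k$ servers with given weights and initial positions, and a sequence of $N$ requested points. Each request in turn must have a server at its location. Moving a server costs its weight times the distance travelled, and the goal is to minimize the total cost. We group the servers into $\ell$ *classes*, where class $h$ has $k_h$ servers of weight $W_h$ and $W_1>\dots>W_\ell$.

The case $\ell=1$ is the $k$-server problem [MMS90], whose offline version is solved by minimum cost flow [CKPV91]. Fiat and Ricklin [FR94] studied the weighted problem on uniform metrics, where it models a cache whose slots have different replacement costs. Most later work concerns online algorithms. On uniform metrics the competitive ratio is doubly exponential in $k$ for deterministic algorithms [FR94, BEK17] and exponential for randomized ones [AC21, Hwa26]. For recent progress on general metrics see [FZ26].

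### *The Offline Problem with Resource Augmentation*

A solution uses *$c$-augmentation*, for $c\ge1$, if it has $\lfloor ck_h\rfloor$ servers in each class $h$. Its cost is compared with the optimum for the original servers. Our lower bounds hold wherever the servers start. Gupta, Kumar and Panigrahi studied this setting and proved the following.

**Theorem 1.1 ([GKP23]).** *On uniform metrics there is a polynomial time $\ell$-approximation with $\ell$-augmentation, and an $O(1/\varepsilon)$-approximation with $2(1+\varepsilon)\ell$-augmentation. For every constant $c<\ell$, the natural LP has an unbounded integrality gap even with $c$-augmentation.*

The first of these algorithms works on every metric, as we verify in Appendix A. The known computational lower bound is much weaker than the integrality gap.

**Theorem 1.2 ([GKP23]).** *Assuming the Unique Games Conjecture, for every $c<2$ and $\varepsilon>0$, the problem with two classes on uniform metrics is NP-hard to approximate within $N^{1/2-\varepsilon}$ with $c$-augmentation.*

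This is a reduction from Vertex Cover, so the factor-two hardness announced in [Ope26] would remove the conjecture but not the restriction $c<2$. The extension to more classes is left open in [GKP23], where it is noted that the request sequence becomes exponentially long. To our knowledge, no hardness was known for any $c\ge2$ on any metric.

**Our Contribution.** We determine the threshold on the line exactly.

**Theorem 1.3.** *Fix an integer $\ell\ge2$ and $1\le c<\ell$. Weighted $k$-server on the line with $\ell$ classes is NP-hard to approximate within $N^{1/(2\ell)}$, even with $c$-augmentation.*

The best achievable ratio therefore falls from polynomial to at most $\ell$ precisely at $c=\ell$. On uniform metrics, the setting of [GKP23], we determine the threshold up to a constant factor.

**Theorem 1.4.** *Fix an integer $\ell$ and $1\le c\le\ell/400$. Weighted $k$-server on uniform metrics with $\ell$ classes is NP-hard to approximate within $N^{1/(2\ell)}$, even with $c$-augmentation.*

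In particular, no fixed amount of augmentation suffices for all $\ell$. We do not determine the best constant in Theorem 1.4. For example, the case $\ell=3$, $2\le c<3$ on uniform metrics remains open.

**Techniques.** The integrality gap of [GKP23] consists of nested, heavily repeated phases. These force a cheap solution to hold class $h$ still while the requests move to points that it has missed. We keep this nesting and turn the gap instance into a Long Code gadget [BGS98, DS05] over the Multi-Layered PCP of Dinur et al. [DGKR05]. Sachdeva and Saket [SS11] made such a conversion of an LP gap for vertex cover in $k$-partite hypergraphs.

In our reduction the heaviest class encodes a labeling of the PCP. Every other class has a constant number of servers, which keeps the number of phases polynomial. We view each local guess at the labeling as a *player* with its own placement of the lighter servers, and we request only points that every player serves. The difficulty is that an algorithm can imitate a few of the players. We have to find a point served by all players, including the imitated ones, but missed by the algorithm.

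On the line we group nearby points into *sites*. A light server takes a whole site, while a heavy server takes one point. After all the light servers are placed, we can still choose a point of the site that the imitated players serve with their heavy servers. A uniform metric has no such sites. There we run many attempts in parallel, each pausing in a different set of rounds, and balance them by multiplicative weights [LW94].

Section 2 defines the underlying game and gives both strategies. Section 3 describes the PCP, and Section 4 contains the reduction.

## 2 A Covering Game on Long Codes

We write $[n]=\{1,\dots,n\}$. The *density* of a subset of a finite set is its uniform measure.

**Definition 2.1.** Let $I$ be a finite set of *players*. A *token* is a nonempty family $\mathcal T$ of subsets of $I$. A *move* is a pair $(\mathcal T,\Delta)$ with $\Delta\subseteq I$, and its *result* is the token $\{T\cup\Delta:T\in\mathcal T\}$. The move is *idle* if $\Delta=\emptyset$.

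The *$(\kappa,\rho)$-game* starts with a *stock* of tokens. Each round has three steps.

1. Builder makes an *offer*: a finite probability space whose outcomes have positive probability and are labeled by moves on tokens in stock. It must satisfy $\Pr[i\in\Delta]\le\kappa$ for every $i\in I$.
2. Spoiler deletes a set of outcomes of probability at most $\rho$.
3. The results of the remaining outcomes are added to the stock.

Tokens never leave the stock. Builder wins once some token in stock has $I$ as a member.

In the reduction, a token describes a site by listing, for points missed by the algorithm, which players serve them. Spoiler is the algorithm.

**Definition 2.2.** A *code* consists of finite alphabets $\Sigma,\Gamma$ and a nonempty set $H\subseteq\Sigma\times\Gamma$. Its *bias* $\delta$ is the density of $H$. The *Long Code* over a finite label set $R$ has *points* $(\omega,y)\in\Sigma^R\times\Gamma^R$. Points with the same $\omega$ form a *site*. Put
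$$Z(\omega,y)=\{r\in R:(\omega_r,y_r)\in H\}.$$
For a set $F$ of points let $F_\omega=\{y:(\omega,y)\in F\}$. Given a map $\pi:I\to R$, each $\omega$ with $F_\omega\ne\emptyset$ defines the token
$$\mathcal T(F,\pi,\omega)=\{\pi^{-1}(Z(\omega,y)):y\in F_\omega\}.$$

**Definition 2.3.** A code is *$(\ell,c)$-resistant* if $c\delta<1$ and there are positive rationals $\kappa,\rho$ with $c\kappa<\rho<1$ such that the following holds for every $\varepsilon\in(0,1)$.

There are positive integers $b,m$ and a rule assigning to each set $F$ of density at least $\varepsilon$, over any label set $R$, a list $B(F)\subseteq R$ of size at most $b$. Whenever $F_1,\dots,F_m$ are such sets over $R_1,\dots,R_m$, and $\pi_a:I\to R_a$ are maps for which
$$\text{the sets }\pi_a^{-1}(B(F_a)),\ a\in[m],\text{ are pairwise disjoint}, \tag{1}$$
Builder wins the $(\kappa,\rho)$-game within $\ell-1$ rounds, starting from the stock of all tokens $\mathcal T(F_a,\pi_a,\omega)$.

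We construct two resistant codes. Both use a standard density increment argument; see [DKT12] for a related regularity lemma.

**Definition 2.4.** Let $|\Sigma|=q\ge2$. A *cell* is a pair $(J,A)$, where $J\subseteq R$ and all members of $A\subseteq\Sigma^R$ agree on $J$. Its density is $|A|/q^{|R\setminus J|}$. For $E\subseteq R\setminus J$ and $z\in\Sigma^E$, the cell $(J\cup E,\{\omega\in A:\omega|_E=z\})$ is a *restriction* on $|E|$ coordinates. For $\alpha>0$, a cell is *$(t,\alpha)$-regular* if all its restrictions on at most $t$ coordinates, including the cell itself, have density in $[\alpha,2\alpha]$.

**Observation 2.5.** *Let $(J,A)$ be $(t,\alpha)$-regular with $t\ge1$. Every restriction on $e\le t$ coordinates is $(t-e,\alpha)$-regular. For $r\notin J$ and uniform $\omega\in A$, the coordinate $\omega_r$ takes each value with probability at most $2/q$.*

**Lemma 2.6.** *For all $q,t,\varepsilon$ there is an integer $\beta(q,t,\varepsilon)$ such that every cell of density at least $\varepsilon$ has a restriction on at most $\beta(q,t,\varepsilon)$ coordinates that is $(t,\alpha)$-regular for some $\alpha\ge\varepsilon/2$.*

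**Proof.** Let $\xi=q^{-t}/3$. As long as some restriction on at most $t$ coordinates multiplies the density by more than $1+\xi$, pass to it. This stops after at most $\ln(1/\varepsilon)/\ln(1+\xi)$ steps, at some density $d\ge\varepsilon$.

For $|E|\le t$, the $q^{|E|}$ restrictions on $E$ now have average density $d$, and each has density at most $(1+\xi)d\le4d/3$. So each has density at least $d-q^t\xi d=2d/3$. Take $\alpha=2d/3$. ∎

The first code gives the exact threshold.

**Lemma 2.7.** *For every $\ell\ge2$ and $1\le c<\ell$ there is an $(\ell,c)$-resistant code.*

**Proof.** Choose $q\ge2$ so large that $\kappa=1/\ell+1/q$ satisfies $c\kappa<1$, and choose a rational $\rho\in(c\kappa,1)$. Let $\Sigma=[\ell]$ and $\Gamma=[q]$, and let $H$ consist of the pairs with at least one entry equal to $1$. Then $\delta\le\kappa$, so $c\delta<1$. Given $\varepsilon$, put
$$\alpha=\frac\varepsilon2(1-\rho)^\ell,\qquad\theta=\frac{\alpha}{3q},\qquad m=\lceil1/\theta\rceil,\qquad t=\ell\lceil\theta^{-2}\rceil.$$

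*The lists.* Let $F$ have density at least $\varepsilon$. Call $\omega$ *good* if $F_\omega$ has density at least $\varepsilon/2$. At least an $\varepsilon/2$ fraction of all $\omega$ are good. For good $\omega$, Lemma 2.6 applied to $(\emptyset,F_\omega)$ gives a set $J(F,\omega)$ of at most $b_0=\beta(q,t,\varepsilon/2)$ labels such that
$$\text{for all }E\subseteq R\setminus J(F,\omega)\text{ with }|E|\le t,\text{ some }y\in F_\omega\text{ equals }1\text{ on }E. \tag{2}$$
Define
$$B(F)=\{r:\Pr_\omega[\omega\text{ is good and }r\in J(F,\omega)]>\theta\}.$$
This list has size at most $b_0/\theta$.

*The strategy.* Let $F_a,\pi_a$ satisfy (1). Let $\mu$ be the distribution of $(a,\omega)$ with $a\in[m]$ uniform and $\omega\in[\ell]^{R_a}$ uniform. Let $A_1$ be the set of pairs with $\omega$ good for $F_a$. Each such pair starts with the token $\mathcal T(F_a,\pi_a,\omega)$.

Number the rounds $h=2,\dots,\ell$. Builder maintains sets $A_1\supseteq A_2\supseteq\cdots$ with $\mu(A_h)\ge(\varepsilon/2)(1-\rho)^{h-1}\ge\alpha$. In round $h$, define
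$$E_{h,a}=\Big\{r\in R_a:\ \Pr_\omega[(a,\omega)\in A_{h-1},\ \omega_r=h]>\tfrac1\ell\Pr_\omega[(a,\omega)\in A_{h-1}]+\theta\Big\}.$$
The functions $\mathbf 1[\omega_r=h]-1/\ell$, for $r\in R_a$, are orthogonal and have norm at most $1$. Bessel's inequality therefore gives $|E_{h,a}|\le\theta^{-2}$.

Builder offers $\mu$ conditioned on $A_{h-1}$. The outcome $(a,\omega)$ is labeled by its current token and the set
$$\Delta=\pi_a^{-1}\big(\{r\notin E_{h,a}:\omega_r=h\}\cup J(F_a,\omega)\big).$$

To see that this is legal, fix a player $i$. The pairs in $A_{h-1}$ for which $\pi_a(i)$ lies in the first set of the union have measure at most $\mu(A_{h-1})/\ell+\theta$. By (1), $\pi_a(i)\in B(F_a)$ for at most one $a$. So the pairs in $A_{h-1}$ with $\pi_a(i)\in J(F_a,\omega)$ have measure at most $\theta+1/m\le2\theta$. Hence
$$\Pr[i\in\Delta]\le\frac1\ell+\frac{3\theta}{\alpha}=\kappa.$$
Let $A_h$ be the set of surviving outcomes, each with the result of its move as its new token. Then $\mu(A_h)\ge(1-\rho)\mu(A_{h-1})$.

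Finally take any $(a,\omega)\in A_\ell$. The set $E=\bigcup_hE_{h,a}\setminus J(F_a,\omega)$ has size at most $t$, so (2) gives $y\in(F_a)_\omega$ equal to $1$ on $E$. If $\omega_r=1$ or $r\in E$, then $r\in Z(\omega,y)$. For every other label $r$, the set $\pi_a^{-1}(r)$ was included in $\Delta$ in round $\omega_r$. Thus the member of the token that comes from $y$ has grown to $I$. ∎

For uniform metrics every site must be a single point, so we need $|\Gamma|=1$. We use the following form of the multiplicative weights bound.

**Observation 2.8.** *Suppose at most $16^q$ objects start with weight $1$. In each of $n$ rounds, some objects holding at most $1/15$ of the total weight* fail*, and their weights are multiplied by $16$. Then no object fails more than $q+n/4$ times.*

Indeed, the total weight at most doubles in each round, so it never exceeds $16^{q+n/4}$.

**Lemma 2.9.** *If $\ell\ge12q+2$ and $1\le c<q/32$ for an integer $q$, there is an $(\ell,c)$-resistant code with $|\Gamma|=1$.*

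**Proof.** Let $\Sigma=\{0,\dots,q-1\}$ and $H=\{0\}\times\Gamma$, so $\delta=1/q$. We identify points with strings $\omega$. Take $\kappa=2/q$, $\rho=1/16$ and $m=q$. Every token has a single member. We say that it *covers* a set of labels in $R_a$ if this member contains the preimage of that set under $\pi_a$.

Given $\varepsilon$, put $\varepsilon_s=\varepsilon/(2\cdot32^s)$ for $0\le s\le4q$. Define $t_{4q}=1$ and, going downwards,
$$t_{s-1}=t_s+16^q\,\beta(q,t_s,\varepsilon_{s-1}/16).$$
For $F$ of density at least $\varepsilon$, apply Lemma 2.6 to $(\emptyset,F)$ with $t=t_0$. Let $B(F)$ be the set of coordinates fixed by the resulting cell. It has size at most $\beta(q,t_0,\varepsilon)$.

Let $F_a,\pi_a$ satisfy (1). A *lineage* of $a\in[q]$ is a pair $\lambda=(a,P)$ with $P\subseteq[4q]$ and $|P|=q$. The total number of lineages is
$$q\binom{4q}{q}\le(27/16)^q\,(256/27)^q=16^q.$$
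Builder plays three stages. At the start of each of the first two, all lineages get weight $1$, and weights are updated as in Observation 2.8. We write $w_\lambda$ for the current weights, normalized to sum to $1$.

*Stage 1: rounds $s=1,\dots,4q$.* For each $a$, Builder constructs disjoint sets $E_{a,0},E_{a,1},\ldots\subseteq R_a$, starting with $E_{a,0}=B(F_a)$. A label of $R_a$ is *ordinary* if it lies in none of the sets constructed so far.

Each lineage $\lambda=(a,P)$ holds a cell $(J_\lambda,A_\lambda)$ and a set $S_\lambda$ of rounds. Initially the cell is the regular restriction of $F_a$ chosen above, and $S_\lambda=\emptyset$. The following hold initially (with $s=0$) and after each round $s$.

- **(i)** The cell is $(t_s,\alpha)$-regular for some $\alpha\ge\varepsilon_s$, and $J_\lambda$ contains no ordinary label.
- **(ii)** For each $\omega\in A_\lambda$, a token in stock covers $\{r:\omega_r=0\}\cup\{r\text{ ordinary}:\omega_r\le|S_\lambda|\}$.
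- **(iii)** Every $\omega\in A_\lambda$ is zero on $E_{a,s'}$ for all $s'\in[s]\setminus S_\lambda$.

In round $s$, call $\lambda=(a,P)$ *active* if $s\notin P$ and $|S_\lambda|<q-1$. Builder's offer picks $\lambda$ with probability $w_\lambda$ and then a uniform $\omega\in A_\lambda$. The move uses the token from (ii). It is idle if $\lambda$ is inactive, and otherwise has
$$\Delta=\pi_a^{-1}\big(\{r\text{ ordinary}:\omega_r=|S_\lambda|+1\}\big).$$
The offer is legal by (i) and Observation 2.5.

An active lineage *fails* if less than a $1/16$ fraction of its outcomes survive, and *advances* otherwise. Failing lineages have total weight at most $(1/16)/(15/16)=1/15$. Builder now makes the following updates, in order.

1. Each advancing lineage adds $s$ to $S_\lambda$ and replaces $A_\lambda$ by the surviving strings. Its cell then has density at least $\varepsilon_{s-1}/16$, and it passes to the restriction given by Lemma 2.6 with $t=t_s$.
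2. For each $a$, let $E_{a,s}$ be the set of ordinary labels fixed in step 1 by some lineage of $a$. By the definition of $t_{s-1}$, we have $|E_{a,s}|\le t_{s-1}-t_s$.
3. Each lineage of $a$ that did not advance restricts its cell by setting all of $E_{a,s}$ to $0$.

Property (i) is preserved, by Lemma 2.6 for advancing lineages and by Observation 2.5 for the others. Property (ii) holds for advancing lineages by the choice of $\Delta$, and for the others because tokens stay in stock. Property (iii) follows from step 3.

By Observation 2.8, each lineage fails at most $2q$ times. If it ended with $|S_\lambda|<q-1$, it would have been active in all $3q$ rounds outside $P$ and would have advanced at least $q$ times, a contradiction. So every lineage ends with $|S_\lambda|=q-1$ and $S_\lambda\cap P=\emptyset$. Pick any $\omega\in A_\lambda$. By (ii) and (iii), the lineage has a token covering
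$$R_a\setminus\Big(B(F_a)\cup\bigcup_{s\in S_\lambda}E_{a,s}\Big). \tag{3}$$

*Stage 2: $8q$ further rounds.* Each lineage keeps a token covering (3), while Builder removes elements from $S_\lambda$. Let $w(a)$ be the total weight of the lineages of $a$. In each round, choose numbers $f(\lambda,s)\ge0$, for $s\in S_\lambda$, of maximum total subject to
$$\sum_sf(\lambda,s)\le w_\lambda\quad\text{for all }\lambda,\qquad\qquad\sum_{\lambda\text{ of }a}f(\lambda,s)\le\kappa\,w(a)\quad\text{for all }a,s.$$
With probability $f(\lambda,s)$, Builder offers the token of $\lambda$ with $\Delta=\pi_a^{-1}(E_{a,s})$. Any remaining probability goes to an idle move. For each $a$, a player $i$ has $\pi_a(i)$ in at most one set $E_{a,s}$. Hence $\Pr[i\in\Delta]\le\sum_a\kappa w(a)=\kappa$.

Now call $\lambda$ *active* if its constraint is tight, and call $s$ *full for $a$* if the constraint of $(a,s)$ is tight. At most $1/\kappa=q/2$ indices are full for $a$ in any round. By maximality, if a lineage $\lambda$ of $a$ is inactive, then every $s\in S_\lambda$ is full for $a$.

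An active lineage fails if all of its outcomes are deleted. Otherwise it takes the result of one surviving outcome $(\lambda,s)$ and removes $s$ from $S_\lambda$. Failing lineages have weight at most $1/16$, so each lineage fails at most $3q$ times in this stage.

Fix $a$. At most $(8q\cdot q/2)/(4q)=q$ indices are full for $a$ in more than $4q$ rounds. Choose $P$ containing all of them, and consider $\lambda=(a,P)$. Suppose some $s$ remains in $S_\lambda$ at the end. Since $s\notin P$, the lineage was active in at least $4q$ rounds. It therefore removed at least $q$ elements from a set of size $q-1$, which is impossible. So for every $a$, the stock has a token covering $R_a\setminus B(F_a)$.

*Stage 3: one round.* Builder offers these $q$ tokens with equal probability, the $a$-th with $\Delta=\pi_a^{-1}(B(F_a))$. By (1), $\Pr[i\in\Delta]\le1/q\le\kappa$. Some outcome survives, and its result contains $I$. In total Builder has used $12q+1\le\ell-1$ rounds. ∎

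## 3 Multi-Layered PCP

A *Label Cover* instance consists of a bi-regular bipartite graph on $U\cup V$, label sets $R_U,R_V$, and a map $\phi_e:R_U\to R_V$ for each edge $e$. A labeling satisfies $e=(u,v)$ if $\phi_e$ sends the label of $u$ to the label of $v$. We use the following consequence of the PCP Theorem and parallel repetition, in the form stated in [DGKR05].

**Theorem 3.1 ([AS98, ALMSS98, Raz98]).** *For every $\gamma>0$ there are fixed label sets for which it is NP-hard to distinguish between:*

- **YES:** *some labeling satisfies all edges;*
- **NO:** *every labeling satisfies at most a $\gamma$ fraction of the edges.*

The layered construction below is that of [DGKR05]. We use it through chains, as in [BWZ19].

**Definition 3.2.** For $j\in[L]$, the $j$-th *layer* is the set of variables $X_j=V^{j-1}\times U^{L-j}$. A variable $x\in X_j$ has label set $R(x)=R_V^{j-1}\times R_U^{L-j}$. Put $I=R_U^{L-1}$.

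A *chain* is a sequence of edges $e_g=(u_g,v_g)$, $g\in[L-1]$. It *visits* the variables
$$x_j=(v_1,\dots,v_{j-1},u_j,\dots,u_{L-1}),\qquad j\in[L].$$
It also defines maps $\pi_j:I\to R(x_j)$, where $\pi_j$ applies $\phi_{e_g}$ to coordinate $g$ for each $g<j$ and keeps the other coordinates.

The *weight* of a set $X'$ of variables is $\frac1L\sum_j|X'\cap X_j|/|X_j|$.

**Lemma 3.3.** *Given $\varepsilon\in(0,1)$ and positive integers $b,m$, let $L=\lceil2m/\varepsilon\rceil$ and $\gamma=\varepsilon/(2L^2b^2)$.*

1. *In the YES case there are labels $r(x)\in R(x)$ such that every chain has some $i\in I$ with $\pi_j(i)=r(x_j)$ for all $j$.*
2. *In the NO case, let $X'$ have weight at least $\varepsilon$, and let each $x\in X'$ have a list $B(x)\subseteq R(x)$ of size at most $b$. Then some chain visits at least $m$ variables of $X'$ and makes the sets $\pi_j^{-1}(B(x_j))$, $x_j\in X'$, pairwise disjoint.*

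**Proof.** For the first part, apply a satisfying labeling in each coordinate and take $i=r(x_1)$.

For the second, give empty lists to variables outside $X'$ and choose a uniformly random chain. By bi-regularity, $x_j$ is uniform in $X_j$. The expected number of visits to $X'$ is thus at least $\varepsilon L$. With probability at least $\varepsilon/2$ there are at least $\varepsilon L/2\ge m$ visits.

Fix $j<j'$ and condition on all edges except $e_j$. Then $x_j$ is determined by $u_j$, and $x_{j'}$ by $v_j$. Label each $u\in U$ by the $j$-th coordinate of a random member of the list of the corresponding $x_j$. Label each $v\in V$ in the same way using $x_{j'}$. Use an arbitrary label when the list is empty.

If $\pi_j^{-1}(B(x_j))$ meets $\pi_{j'}^{-1}(B(x_{j'}))$, this labeling satisfies $e_j$ with probability at least $1/b^2$. So the two sets meet with probability at most $b^2\gamma$. Summing over all pairs gives less than $\varepsilon/2$, and the required chain exists. ∎

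## 4 Hardness Reduction for Weighted $k$-Server

We prove the following statement.

**Theorem 4.1.** *Let $\ell\ge2$ and $c\ge1$. If an $(\ell,c)$-resistant code exists, then weighted $k$-server on the line with $\ell$ classes is NP-hard to approximate within $N^{1/(2\ell)}$ with $c$-augmentation. If the code has $|\Gamma|=1$, the same holds on uniform metrics.*

With Lemma 2.7 this gives Theorem 1.3. For Theorem 1.4, note that $\ell\ge400$ and use Lemma 2.9 with $q=\lfloor(\ell-2)/12\rfloor$. This is valid because $q/32\ge(\ell-13)/384>\ell/400$.

### 4.1 Construction of the Instance

Take $\kappa,\rho$ from Definition 2.3, and take $b,m$ for $\varepsilon=(1-c\delta)/3$. Start from the PCP of Lemma 3.3 with these parameters. The set $I$ of Definition 3.2 is the set of players.

Let $\tau$ be the number of possible moves over $I$. Put $s_\ell=1$. For $h=\ell,\dots,2$, choose a positive integer $n_h$ such that $\kappa n_h$ is an integer and
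$$(\rho-c\kappa)\,n_h\ge\tau s_h,\qquad\text{and set}\qquad k_h=\kappa n_h,\quad s_{h-1}=n_h+s_h. \tag{4}$$
Let $M$ be an integer with $\varepsilon M\ge s_1\,2^{|\Gamma|^{|R(x)|}}$ for all variables $x$. All of these numbers are constants.

**Points.** Each variable $x$ gets a *block* of $M_x\ge M$ disjoint copies of the Long Code over $R(x)$. Sites in different copies are distinct. We let $M_x$ depend only on the layer of $x$, and choose it so that all layers have equally many points. Polynomially large values suffice. Let $Q$ be the total number of points, and put $k_1=\delta Q$, which is an integer.

**Phases.** The phases form a tree with levels $1,\dots,\ell$ and its root at level $1$. A node at level $h\ge2$ consists of a chain and a sequence $C_2,\dots,C_h$. Here $C_g$ assigns to each player $i$ a set $C_g(i)$ of at most $k_g$ sites. All such nodes are present. The parent of a node at level $h\ge3$ is obtained by dropping $C_h$. Since $\ell$, $|I|$ and $k_2,\dots,k_\ell$ are constants, the tree has polynomial size.

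Given a chain and $C_2,\dots,C_h$, player $i$ *owns* a point $(\omega,y)$ in the block of $x_j$ if $\pi_j(i)\in Z(\omega,y)$, or if the site of the point belongs to some $C_g(i)$. The *request list* of a leaf consists of all points in the blocks of $x_1,\dots,x_L$ that every player owns.

**Metric and weights.** Let $K$ be a polynomially large upper bound on $Q$, on every $k_h$, and on the number of nodes. Put $G=(8K^4)^{2\ell}$.

- For the line, let $D=G^{\ell-1}$. Number the sites, and place the points of the $p$-th site at consecutive integers starting from $2pD$.
- For the uniform metric, where each site is one point, let $D=1$.

In both cases distinct points are at distance at least $1$, and distinct sites are at distance at least $D$. Each site has diameter at most $K$, and the whole space has diameter at most $3KD$. The weights are
$$W_1=DG^{\ell-1},\qquad W_h=G^{\ell-h}\quad(2\le h\le\ell).$$
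All servers start at one arbitrary point.

**Requests.** For each node $\nu$ we define a sequence $\sigma(\nu)$ made of identical *passes*. A pass of a leaf is its request list. A pass of any other node is the concatenation of $\sigma(\nu')$ over its children $\nu'$. The root has $DG$ passes, and every other node has $G$ passes.

The input is the sequence of the root. It contains $\sigma(\nu)$ exactly $DG^{h-1}$ times for each node $\nu$ at level $h\ge2$. Hence
$$N\le K^2DG^\ell\le K^2G^{2\ell-1}, \tag{5}$$
and the reduction runs in polynomial time.

### 4.2 Completeness

Take the labels $r(x)$ of Lemma 3.3. Move the class $1$ servers once and for all to the points $(\omega,y)$ with $r(x)\in Z(\omega,y)$, in the block of every $x$. There are exactly $\delta Q=k_1$ such points. This costs at most $3K^2D^2G^{\ell-1}$.

For each chain fix the player $i$ given by Lemma 3.3. Whenever $\sigma(\nu)$ begins for a node $\nu$ at level $h\ge2$, place a class $h$ server in each site of $C_h(i)$, where $i$ is the player of the chain of $\nu$. A single node contributes at most $DG^{h-1}\cdot KG^{\ell-h}\cdot3KD$ to the cost. So these movements cost at most $3K^3D^2G^{\ell-1}$ in total.

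Every requested point is owned by $i$. It therefore either carries a class $1$ server or lies in a site holding a lighter server. On the uniform metric nothing more is needed. On the line we move the lighter server within its site, at a total cost of at most
$$N\,W_2\,K\le K^3DG^{2\ell-2}=K^3D^2G^{\ell-1}.$$
Thus in the YES case, without augmentation,
$$\mathrm{OPT}\le7K^3D^2G^{\ell-1}. \tag{6}$$

### 4.3 Soundness

Assume the NO case. The main step is to find a leaf that defeats any stationary placement of the servers.

**Lemma 4.2.** *For every set $O_1$ of at most $ck_1$ points, there is a strategy for descending the tree with the following property. For $h=2,\dots,\ell$, the strategy chooses a child at level $h$ and is then shown an arbitrary set $O_h$ of at most $ck_h$ sites. The request list of the final leaf contains a point outside $O_1$ whose site lies in none of $O_2,\dots,O_\ell$.*

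We prove this in the next two subsections.

#### 4.3.1 Choosing the chain

Call a point *free* if it is not in $O_1$. The free points have density at least $1-c\delta=3\varepsilon$.

Fix $x$ and $\omega$. Each of the $M_x$ copies of the site $\omega$ has a set of free points, which we view as a subset of $\Gamma^{R(x)}$. Call a subset *frequent* if it occurs in at least $s_1$ copies. By the choice of $M$, infrequent subsets account for at most an $\varepsilon$ fraction of the copies. Let $F(x)_\omega$ be a largest frequent subset. Doing this for all $\omega$ defines a set $F(x)$, whose density is at least the density of free points in the block of $x$, minus $\varepsilon$.

It follows that the variables for which $F(x)$ has density at least $\varepsilon$ form a set of weight at least $\varepsilon$. Apply Lemma 3.3 with the lists $B(F(x))$. We obtain a chain and $m$ of its variables $x_j$ for which the sets $F(x_j)$ and maps $\pi_j$ satisfy (1).

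Builder therefore wins within $\ell-1$ rounds from the stock of their tokens $\mathcal T(F(x_j),\pi_j,\omega)$. We number the rounds $2,\dots,\ell$, and let Builder make idle offers after winning.

#### 4.3.2 Following Builder's strategy

Suppose $C_2,\dots,C_h$ and $O_2,\dots,O_h$ have been determined. A site in a block of the chain *realizes* a token $\mathcal T$ if:

- it lies outside $O_2\cup\dots\cup O_h$; and
- for each $T\in\mathcal T$, it has a free point owned by all players in $T$.

We maintain that after level $h$, every token in stock is realized by at least $s_h$ sites. For $h=1$ this holds because the sets $F(x)_\omega$ are frequent.

In round $h$, take Builder's offer. For each move $(\mathcal T,\Delta)$ that has total probability $p$, reserve $\lfloor pn_h\rfloor$ sites realizing $\mathcal T$. The reserved sets can be chosen disjoint, since their total size is at most $n_h\le s_{h-1}$. Let $C_h(i)$ consist of the sites reserved for moves with $i\in\Delta$. Then $|C_h(i)|\le\kappa n_h=k_h$, so $C_h$ specifies a child.

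Given $O_h$, let Spoiler delete the outcomes of each move that has fewer than $s_h$ reserved sites outside $O_h$. For such a move, $pn_h$ is at most $s_h$ plus the number of its reserved sites in $O_h$. By (4), the deleted probability is at most
$$\frac{ck_h+\tau s_h}{n_h}\le\rho,$$
so the deletion is legal.

The result of each surviving move is realized by its reserved sites outside $O_h$, of which there are at least $s_h$. Each older token keeps at least $s_{h-1}-ck_h\ge s_h$ realizing sites, since $ck_h\le n_h$. This restores the invariant.

After round $\ell$, some token containing $I$ is realized by a site. That site lies in no $O_h$ with $h\ge2$, and it has a free point owned by every player. This point is in the request list of the leaf, which proves Lemma 4.2. ∎

#### 4.3.3 Lower bounding the cost

Consider any solution with $c$-augmentation, and charge each movement to the next request. Let $\nu$ be the node at level $h\ge2$ that the strategy chooses in response to $O_1,\dots,O_{h-1}$.

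**Claim 4.3.** *Suppose that throughout an occurrence of $\sigma(\nu)$, class $1$ stays in $O_1$, and each class $g$ with $2\le g<h$ stays in the sites of $O_g$. Then this occurrence costs at least $DG^{\ell-h+1}$.*

**Proof.** We use downward induction on $h$. It suffices to show that each of the $G$ passes costs at least $DG^{\ell-h}$. This holds if a class $h$ server changes its site during the pass.

Otherwise, class $h$ stays in a set $O_h$ of at most $ck_h$ sites. For $h=\ell$ this is impossible, because the point given by Lemma 4.2 would not be served. For $h<\ell$, the pass contains $\sigma(\nu')$ for the child $\nu'$ chosen in response to $O_h$. By induction, that costs at least $DG^{\ell-h}$. ∎

Now take any pass of the root. If a class $1$ server moves, the pass costs at least $W_1=DG^{\ell-1}$. Otherwise class $1$ stays in a set $O_1$ of at most $ck_1$ points, and Claim 4.3 with $h=2$ gives the same bound. The root has $DG$ passes, so every solution with $c$-augmentation costs at least
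$$D^2G^\ell. \tag{7}$$

The ratio of the bounds in (7) and (6) is $G/(7K^3)$. By (5) and the choice of $G$,
$$N^{1/(2\ell)}\le K\,G^{1-1/(2\ell)}=\frac{G}{8K^3}<\frac{G}{7K^3}.$$
An $N^{1/(2\ell)}$-approximation with $c$-augmentation would therefore distinguish the two cases of Theorem 3.1. This completes the proof of Theorem 4.1. ∎

## Appendix A: LP Rounding with $\ell$-Augmentation

We check that the $\ell$-approximation observed in [GKP23] for uniform metrics works for any metric $d$. Let $\sigma_1,\dots,\sigma_N$ be the requests.

For each class $h$, form a network with a node $(p,t)$ for every point $p$ and every time $0\le t\le N$. Join $(p,t-1)$ to $(p',t)$ by an arc of cost $W_h\,d(p,p')$. A motion of class $h$ is an integral flow of value $k_h$ from its initial positions at time $0$ to the nodes at time $N$.

The LP chooses such a flow fractionally for each class. It requires that, for every $t$, the flows through $(\sigma_t,t)$ sum to at least $1$ over all classes. Its value is at most $\mathrm{OPT}$.

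Given an optimal LP solution, assign each time $t$ to a class that sends at least $1/\ell$ through $(\sigma_t,t)$. Multiply every flow by $\ell$. The flow of class $h$ now has value $\ell k_h$ and sends at least one unit through each node assigned to that class.

Minimum cost flow with integral supplies and lower bounds has an integral optimum, computable in polynomial time. For class $h$, this optimum gives the paths of $\ell k_h$ servers, with $\ell$ copies starting in place of each original server. Together the classes serve every request, at total cost at most $\ell\cdot\mathrm{OPT}$.
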